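\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\up}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tot}[1]{\big[\!\!\big[#1\big]\!\!\big]}
\DeclareMathOperator{\crit}{cr}

\title{Crackle: The Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the union of balls around a large sample from a spherically symmetric density on $\R^d$ has spurious homology, or `crackles'. For a class of densities that contains the Gaussian, exponential and power-law examples, we find the asymptotic probability that the union is contractible, and that each of its homology groups vanishes. We also obtain limit laws for the Betti numbers. For $d\ge3$ the last group to vanish is $H_1$, and it does so after the union has become connected.

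For a fixed radius $r$ we give a necessary and sufficient condition for crackle, valid for every positive, spherically symmetric, log-concave density. To first order, the critical tail is $\norm{x}^{-(d-1)\norm{x}/(2r)}$.
\end{abstract}

\section{Introduction}

This paper concerns the union $U_n$ of the balls of radius $r_n$ around $n$ independent points drawn from a density $f$ on $\R^d$, $d\ge2$. It determines when $U_n$ is contractible and, when it is not, which homology groups are responsible.

The question comes from manifold learning, where the homology of $U_n$, or equivalently of the associated \v{C}ech complex, is used to estimate the homology of a space that has been sampled with noise \cite{NSW}. If that space is a point, the sample is pure noise and any homology found is spurious. Adler, Bobrowski and Weinberger \cite{ABW} called this \emph{crackle}. Taking $r_n=1$, they computed the mean Betti numbers of the outer part of the complex, and showed that power-law and exponential noise crackle while Gaussian noise does not \cite[Theorems 2.2, 2.4, 2.6]{ABW}. Limit theorems for the outer part, for tails no lighter than exponential, followed in \cite{OA,Owada,OB,OW}.

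Less is known about where crackle stops. Write $f(x)=e^{-\psi(\norm{x})}$. Under regularity assumptions, Owada and Adler \cite[Theorem 4.5]{OA} proved that $U_n$ is contractible with high probability if
\begin{equation}\label{eq:OA}
r_n\,\psi'\big(\psi^{-1}(\log n)\big)\big/\log\log n\to\infty .
\end{equation}
They asked whether the factor $\log\log n$ can be removed, a question taken up in \cite{dK} for balls of varying radii. In degree zero, Penrose \cite{Penrose} found the connectivity threshold for Gaussian samples, and further distributions are treated in \cite{HR,GI}. We know of no earlier sharp threshold, for a density of unbounded support, for contractibility or for homology in positive degree.

\subsection{Some sample results}

Fix $r_n=r$ and let $f$ be any positive, spherically symmetric, log-concave density. We shall show that $U_n$ is contractible with probability tending to one if and only if, as $t\to\infty$,
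\[
2r\psi'(t)-(d-1)\log t-\left\{\begin{array}{ll}
\tfrac12\log\log t & d=2\\
\log\log t+\log\log\log t & d=3\\
(d-2)\log\log t & d\ge4
\end{array}\right\}\longrightarrow\infty .
\]
For example, $f(x)\propto(1+\norm{x})^{-a\norm{x}}$ crackles exactly when $2ra\le d-1$. Superexponential decay is therefore not enough to prevent crackle.

When $r_n$ varies and $f$ is mildly regular, we prove a formula of the form
\[
\Prob(U_n\text{ is contractible})=e^{-a_*\Lambda_{1,n}}+o(1),
\]
with $\Lambda_{1,n}$ explicit, and a similar formula for each homology group. For standard Gaussian noise in $\R^3$, for instance, the probability tends to $\exp(-8e^{-u})$ when
\[
2r_n\sqrt{2\log n}=2\log\log n-\log\log\log n+\log\log\log\log n+u .
\]
In particular, the factor $\log\log n$ in \eqref{eq:OA} cannot be removed. (For Gaussian noise this much is already implicit in \cite{Penrose}.)

\subsection{On the last cycles}

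The following picture is only heuristic, but it explains the statements. Near the threshold the sample looks like a dense sea with a little spray above it, and homology can arise in two ways. A single point may lie at height about $2r_n$, so that its ball barely touches the balls of the sea. Alternatively, two points whose heights add up to about $2r_n$ may have balls that barely touch each other, and so form an arch. The two events have the same exponential cost, and polynomial factors decide between them. Single points produce homology in every degree at the same rate. Arches mostly produce $1$-cycles, and they are the more numerous when $d\ge3$.

\subsection{Poisson Processes}

The sample may be replaced by a Poisson process with intensity $nf$. All statements about probabilities and distributions are proved for both models. The statements about expectations are proved for the Poisson model.

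\subsection{Disclaimers}

We treat only spherically symmetric densities, and only one radius for each $n$. On compact manifolds the vanishing of homology has been studied through the critical points of the distance function; see \cite{Bob} for sharp thresholds on the torus and \cite{KTV} for manifolds with boundary. Our route is different, but several of its ingredients are borrowed. Covering a core by means of a grid is from \cite{ABW}. Ordering the vertices by their distance from the origin was used by Kahle \cite{Kahle}. Collapsing a nerve along the lowest points of intersections goes back to Wegner \cite{Wegner}, and we use it in the interval form of \cite{BE}. The parabolic scaling of Section \ref{sec:law} is familiar from Gaussian polytopes \cite{CY}.

\section{Results}

Throughout, $f(x)=e^{-\psi(\norm{x})}$ with $\psi:[0,\infty)\to\R$ continuous and nondecreasing. Balls $B_r(x)$ are closed, and $s_{d-1}$ is the area of the unit sphere in $\R^d$. We write $\tb_k$ for reduced Betti numbers over a fixed field, with $\tb_{-1}(\emptyset)=1$. Proofs are given in Section \ref{sec:proofs}.

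\subsection{Where Crackle Stops}

Call $f$ \emph{regular} if $\psi(t)$ is $C^2$ for large $t$ and
\[
\liminf_{t\to\infty}t\psi'(t)>d,\qquad \limsup_{t\to\infty}\frac{t|\psi''(t)|}{\psi'(t)}<\infty .
\]
The three densities of \cite{ABW} are regular, as is $f\propto e^{-\norm{x}^a}$ for every $a>0$. Assume that $nr_n^d\to\infty$, and define $R_n$, $L_n$ and $\lambda_n$ by
\[
nr_n^de^{-\psi(R_n)}=1,\qquad L_n=R_n/r_n,\qquad \lambda_n=r_n\psi'(R_n).
\]
We also assume that $L_n\to\infty$, that is, that the balls are small compared with the sample cloud. Set
\[
\Lambda_n=s_{d-1}L_n^{d-1}\Big(\frac{\lambda_n}{4\pi}\Big)^{(d-1)/2}e^{-2\lambda_n}.
\]
Let $q_1=0$ and $q_k=k$ for $k\ge2$. Put $\delta_k=(d-3)/2-q_k$ for $k\ge1$, and $\delta_0=-1$. For $0\le k\le d-1$ define
\[
g_k(\lambda)=\begin{cases}\lambda^{\delta_k}&\delta_k>0,\\ \log\lambda&\delta_k=0,\\ 1&\delta_k<0,\end{cases}
\qquad\qquad \Lambda_{k,n}=g_k(\lambda_n)\Lambda_n,
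\]
with the convention that $g_k(\lambda)=g_k(2)$ for $\lambda<2$.

The limits involve constants $\pi_k(j)$, $j\ge1$. Let $Z_m$ be the union of $m$ independent balls in $\R^{d-1}$, each with an $N(0,\frac12 I)$ centre and an independent standard exponential squared radius. If $\delta_k<0$, set
\[
\pi_k(j)=\sum_{m\ge0}\Prob\big(\tb_{k-1}(Z_m)=j\big).
\]
If $\delta_k\ge0$, set $\pi_k(j)=0$ for $j\ge2$ and, with $q=q_k$,
\begin{equation}\label{eq:pi}
\pi_k(1)=\frac{2^{d-1}(q+1)(q+1)!}{4^q\,\Gamma(\frac{d-1}2)}\,J_q I_k,\qquad
I_k=\begin{cases}\int_0^{\pi/2}\sin^{2\delta_k-1}\theta\,d\theta&\delta_k>0,\\ 1/2&\delta_k=0.\end{cases}
\end{equation}
Here $J_0=1$. For $q\ge2$, $J_q$ is the measure of the set of $q$-tuples of balls in $\R^{d-2}$ whose nerve is the boundary of a $(q-1)$-simplex, when centres carry the standard Gaussian measure and squared radii carry Lebesgue measure. Finally, let
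\[
a_k=\sum_j\pi_k(j),\qquad b_k=\sum_j j\,\pi_k(j).
\]
These constants are finite and positive, and $a_0=b_0=1$.

\begin{theorem}\label{thm:main}
Let $f$ be regular, $nr_n^d\to\infty$ and $L_n\to\infty$. Then, for $0\le k\le d-1$,
\begin{align*}
\Prob\big(\tb_k(U_n)=0\big)&=e^{-a_k\Lambda_{k,n}}+o(1),\\
\Prob\big(U_n\text{ is contractible}\big)&=e^{-a_*\Lambda_{1,n}}+o(1),
\end{align*}
where
\[
a_*=\begin{cases}\sum_{m\ge0}\Prob(Z_m\text{ is not contractible})&d=2,\\[2pt] a_1=2&d=3,\\[2pt] a_1=\dfrac{2^{d-1}\sqrt\pi}{(d-3)\,\Gamma(\frac d2-1)}&d\ge4.\end{cases}
\]
\end{theorem}

The groups thus vanish in an unusual order. All $H_k$ with $\delta_k<0$, among them $H_{d-1}$, vanish in the same window in which $U_n$ becomes connected. The groups with $2\le k\le(d-3)/2$ follow, in decreasing order of $k$. For $d\ge3$ the last is $H_1$.

\subsection{How Much the Noise Crackles}

The next two theorems describe the Betti numbers of the whole of $U_n$, with no inner ball removed.

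\begin{theorem}\label{thm:betti}
In the setting of Theorem \ref{thm:main}, suppose that $\lambda_n\to\infty$ and $\lambda_n=o(L_n)$.
\begin{enumerate}
\item If $\Lambda_{k,n}\to\Lambda_\infty\in[0,\infty)$, then $\tb_k(U_n)$ converges in law to $\sum_j jP_j$, where the $P_j$ are independent Poisson variables with means $\pi_k(j)\Lambda_\infty$.
\item If $\Lambda_{k,n}\to\infty$, then $\tb_k(U_n)/\Lambda_{k,n}\to b_k$ in probability.
\item If $d\ge3$ and $\Lambda_{1,n}$ is bounded, then with probability tending to one $U_n$ is homotopy equivalent to a wedge of $\tb_1(U_n)$ circles.
\item In the Poisson model, if $L_n\ge\log\log n$, then $\E\tb_k(U_n)\sim b_k\Lambda_{k,n}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:heavy}
Let $f$ be regular, $\psi$ Lipschitz and $r_n=r$ fixed. In the Poisson model, for $0\le k\le d-1$,
\[
\E\tb_k(U_n)\asymp R_n^{d-1}/\psi'(R_n).
\]
This is of order $n^{d/\alpha}$ for $f\propto1/(1+\norm{x}^\alpha)$, and of order $(\log n)^{d-1}$ for $f\propto e^{-\norm{x}}$.
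\end{theorem}

\subsection{When Gaussian Noise Crackles}

Write $\log_j$ for the $j$-fold iterated logarithm. For the standard Gaussian density and the radii below, $\lambda_n=r_n\sqrt{2\log n}+o(1)$ and $L_n\lambda_n\sim2\log n$. Substituting in Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $f$ be the standard Gaussian density, let $u\in\R$, and let
\[
2r_n\sqrt{2\log n}=u+\begin{cases}\log_2n-\frac12\log_3n&d=2,\\ 2\log_2n-\log_3n+\log_4n&d=3,\\ (d-1)\log_2n-\log_3n&d\ge4.\end{cases}
\]
Then $\Prob(U_n\text{ is contractible})\to\exp(-c_de^{-u})$, where $c_2=2\sqrt{2\pi}\,a_*$, $c_3=8$, and
\[
c_d=\frac{2^{d+1}\pi}{(d-1)(d-3)\,\Gamma(\frac d2)\,\Gamma(\frac d2-1)},\qquad d\ge4 .
\]
\end{corollary}

The case $k=0$ of Theorem \ref{thm:main} places connectivity at $(d-1)\log_2n-\frac{d-1}2\log_3n$, which is the threshold of \cite{Penrose}.

\subsection{Which Log-Concave Noise Crackles}

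For log-concave densities no regularity is needed. Define
\[
\Theta_k(t)=(d-1)\log t+\tfrac{d-1}2\log\log t+\log g_k(\log t).
\]

\begin{theorem}\label{thm:lc}
Let $\psi$ be convex, with right derivative $\psi'$, and let $r_n=r$ be fixed. For $0\le k\le d-1$,
\[
\Prob\big(\tb_k(U_n)=0\big)\to1\quad\Longleftrightarrow\quad \lim_{t\to\infty}\big(2r\psi'(t)-\Theta_k(t)\big)=\infty .
\]
Moreover, $\Prob(U_n\text{ is contractible})\to1$ if and only if this condition holds for $k=1$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We add the balls one at a time, moving outwards, and record how each new ball meets the earlier ones. Sections \ref{sec:general}--\ref{sec:law} study a single step, and Section \ref{sec:global} puts the steps together. We work with the Poisson model until Section \ref{sec:mainproofs}. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

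Two standard facts are used throughout. The nerve theorem says that a finite union of compact convex sets is homotopy equivalent to its nerve. The Mecke formula \cite[Chapter 4]{LP} says that, for a Poisson process $\cY$ with intensity $\mu$ and $F\ge0$,
\[
\E\sum_{\sigma\subset\cY,\,|\sigma|=k}F(\sigma,\cY)=\frac1{k!}\int\E F(\sigma,\cY\cup\sigma)\,\mu^k(d\sigma).
\]

\subsection{Crackle -- Notation and General Lemmas}\label{sec:general}

Rescale so that the balls have radius one, and drop the index $n$. The intensity becomes $\rho(x)=nr^df(rx)$. We write $\rho(s)$ for its value at norm $s$, so that $\rho(L)=1$, and put $\phi=-\log\rho$. If $f$ is regular then $\lambda L>d$ for large $n$, and
\begin{equation}\label{eq:rho}
\begin{gathered}
\phi'\asymp\lambda\ \text{ on }[L/3,L+20],\qquad \phi'=\lambda+O(\lambda/L)\ \text{ on }[L-20,L+20],\\
\int_{\norm{x}>L+s}\rho(x)\,dx\le CL^{d-1}\rho(L+s)/\lambda,\qquad 0\le s\le4 .
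\end{gathered}
\end{equation}
Indeed, $|(\log\phi')'(s)|\le C/s$ for $s\ge L/3$. This gives the first line, and even $\phi'\asymp\lambda$ on $[L/3,2L]$. Also $s\phi'(s)\ge d+c$, so the mass beyond $2L$ is at most $CL^d\rho(2L)\le CL^d\rho(L+s)e^{-c\lambda L}$, and the second line follows.

\begin{lemma}\label{lem:star}
Let $V$ be a finite union of unit balls with centres in $B_S(0)$. If $D$ is a nonempty compact convex set with $V\cap B_S(0)\subset D\subset B_S(0)$, then $V\cup D$ is contractible.
\end{lemma}

\begin{proof}
For a unit vector $v$ and $\norm{z}\le S$, the distance $\norm{sv-z}$ increases in $s\ge S$. So moving points radially down to $B_S(0)$ is a deformation retraction of $V\cup D$ onto $D$.
\end{proof}

Let $\up$ be the last coordinate vector, call $h(z)=\langle z,\up\rangle$ the height of $z$, and let $H=\{z\in B_2(0):h(z)<0\}$. For a finite $\cY\subset H$ and $\sigma\subset\cY$, set
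\[
A_\sigma=B_1(0)\cap\bigcap_{z\in\sigma}B_1(z),\qquad N(\cY)=\{\sigma\subset\cY:A_\sigma\ne\emptyset\}.
\]
The complex $N(\cY)$ includes the empty simplex.

For a sample point $x$, let $U_{<x}$ be the union of the balls around the points of smaller norm. Take those of these points that lie in $B_2(x)$, translate $x$ to $0$, and rotate $x/\norm{x}$ to $\up$. The result is a set $\cY_x\subset H$, and $B_1(x)\cap U_{<x}$ is homotopy equivalent to the \emph{link} $N_x=N(\cY_x)$. We call $x$ a \emph{defect} if $N_x$ is not contractible. Up to homotopy, adding $B_1(x)$ to a nonempty $U_{<x}$ attaches a cone over $N_x$. Hence:
\begin{itemize}
\item if $x$ is not a defect, the homotopy type does not change;
\item if $B_1(x)\cap U_{<x}$ is null-homotopic in $U_{<x}$, the suspension of $N_x$ is wedged on, and $\tb_k$ increases by $\tb_{k-1}(N_x)$;
\item in every case, the change in $\tb_k$ lies between $-\tb_k(N_x)$ and $\tb_{k-1}(N_x)$.
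\end{itemize}

By strict convexity, each nonempty $A_\sigma$ has a unique lowest point $y_\sigma$. We assume the following general position, which holds almost surely: each nonempty $A_\sigma$ has interior points, and no point of $\cY\setminus\sigma$ is at distance exactly one from $y_\sigma$. Call $\sigma$ \emph{tight} if all its points are at distance exactly one from $y_\sigma$. Call it \emph{critical} if it is tight and $\cY\cap B_1(y_\sigma)=\sigma$. Let $\crit(\cY)$ be the number of critical simplices, the empty one included if it is critical.

For a tight $\sigma=\{z_1,\dots,z_k\}$ we always let $z_1$ be the highest point, and call $A_{\{z_1\}}$ the \emph{lens}. A \emph{side point} of $\sigma$ is a point of $\cY\setminus\sigma$ whose unit ball meets the lens. Put $l_0=l_1=0$, and $l_k=1$ for $k\ge2$.

\begin{lemma}\label{lem:morse}
If $\crit(\cY)=0$, then $N(\cY)$ is contractible. In general, $\tb_{k-1}(N(\cY))$ is at most the number of critical $k$-sets with at least $l_k$ side points.
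\end{lemma}

\begin{proof}
Dropping inactive constraints does not move the minimum of a convex problem. So, by general position, the simplices with a given lowest point $y$ are exactly the sets between $\sigma^-=\cY\cap\partial B_1(y)$ and $\sigma^+=\cY\cap B_1(y)$. A face of a simplex has either the same lowest point or a strictly lower one. We can therefore build $N(\cY)$ by adding these intervals in order of $h(y)$.

If $\sigma^-\ne\sigma^+$, the step reverses a collapse or, when $\sigma^-=\emptyset$, creates a full simplex. Otherwise it adds one critical simplex. This proves the first claim, and shows that $\tb_{k-1}$ is at most the number of critical $k$-sets that lie in the support of a cycle. If $\sigma$ is such a set and $k\ge2$, then $\sigma\setminus\{z_k\}$ lies in a second $k$-set of the cycle. The extra vertex of that set is a side point.
\end{proof}

Let $\sigma$ be tight, and put $y=y_\sigma$, $z_0=0$, $u_j=z_j-y$ and $\ell_j=1+h(u_j)$. The optimality conditions for $y$ read
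\begin{equation}\label{eq:kkt}
\up=\sum_{j=0}^k\nu_ju_j,\qquad \nu_j\ge0,\qquad \nu_0=0\ \text{ if }\norm{y}<1 .
\end{equation}
By Carath\'eodory's theorem and general position, $k\le d$. Define the \emph{excess} of $\sigma$ by
\[
\eps(\sigma)=\ell_0+\dots+\ell_k-2 .
\]

\begin{lemma}\label{lem:two}
If $\sigma$ is tight and $k\ge1$, then $h(y)<0$ and $\ell_0+\ell_1\ge2$. If $\norm{y}<1$, then $\eps(\sigma)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\up$ lies in the cone spanned by some unit vectors, of which $u$ is the highest and $u'$ the next. Clearly $h(u)>0$. We claim that $u=\up$ or $h(u)+h(u')\ge0$. If not, the vector $\up-h(u)u$ has a positive inner product with $\up$ and a nonpositive one with every generator, which is impossible.

If $\norm{y}=1$, apply this to $u_0,\dots,u_k$. If $\norm{y}<1$, apply it to $u_1,\dots,u_k$. In the latter case $h(y)<h(z_1)<0$, so $\ell_0,\ell_1>1$, and $\ell_1+\dots+\ell_k\ge2$.
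\end{proof}

Write $z_1=-2\sqrt{1-w^2}\,\bn$ with $\norm{\bn}=1$, and let $\theta\in[0,\pi/2)$ be the angle between $\bn$ and $\up$. The rim of the lens is a sphere of radius $w$. Let $y^*$ be the lowest point of the lens, and fix a sufficiently small $\eps_0>0$.

\begin{lemma}\label{lem:lens}
Let $\sigma$ be tight, with $k\ge1$ and $\eps(\sigma)\le\eps\le2\eps_0$. Put $\eta=\min(1,\eps/\theta^2)$. There is a $\kappa\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $\kappa\le C\eta$, $\ w^2\le C\eps\eta$, and $|w/\kappa-\sin\theta|\le\sqrt{2\eps}$.
\item[(b)] If $\norm{v}=1$ and $B_1(y-\varrho v)$ meets the lens, then $\varrho\le1+\kappa(\norm{v-\up}^2+2\eps)$.
\item[(c)] $\norm{y-y^*}\le C\kappa\sqrt\eps$ and $0\le h(y-y^*)\le\kappa\eps$. If $z=y-\varrho v$ with $\norm{v}=1$, $\norm{v-\up}=O(\sqrt\eps)$ and $\varrho=1+O(\kappa\eps)$, then $\norm{z-y^*}=1+O(\kappa\eps)$. This applies in particular to $z_2,\dots,z_k$.
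\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, $\norm{y}=1$, $\ell_0+\ell_1-2\le\eps$, and $\ell_j\le\eps$ for $j\ge2$. Put $\alpha=\sqrt{2\eps}$. The convex cone $\{v:h(v)\ge(1-\eps)\norm{v}\}$ contains $\up$ and $-u_2,\dots,-u_k$. By \eqref{eq:kkt} it contains the nonzero vector $\nu_0u_0+\nu_1u_1$. Normalizing, we get a unit vector $\up'=\nu_0'u_0+\nu_1'u_1$ with $\norm{\up'-\up}\le\alpha$. Let $\kappa=1/(\nu_0'+\nu_1')\le1$.

We have $u_0=\sqrt{1-w^2}\,\bn+w\xi$ and $u_1=-\sqrt{1-w^2}\,\bn+w\xi$ for a unit vector $\xi\perp\bn$. The projection of $\up'$ on $\bn^\perp$ is $(w/\kappa)\xi$, so $|w/\kappa-\sin\theta|\le\alpha$. Moreover,
\[
\eps\ge\ell_0+\ell_1-2=2wh(\xi)\ge2w(w/\kappa-\alpha).
\]
As $\kappa\le1$, this gives $w\le C\sqrt\eps$, and then $w^2/\kappa\le C\eps$. If $\sin\theta\ge2\alpha$, it follows that $\kappa=(w^2/\kappa)/(w/\kappa)^2\le C\eps/\theta^2$. This proves (a).

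Let $y'$ be in the lens. Then $\langle y'-y,u_j\rangle\ge\norm{y'-y}^2/2$ for $j=0,1$, and so
\begin{equation}\label{eq:convex}
\langle y'-y,\up'\rangle\ge\norm{y'-y}^2/(2\kappa).
\end{equation}
Consequently, for every $v$,
\[
\langle y-y',v\rangle\le\norm{v-\up'}\norm{y'-y}-\norm{y'-y}^2/(2\kappa)\le\kappa\norm{v-\up'}^2/2 .
\]
If $y'\in B_1(y-\varrho v)$ then $\varrho\le1+\langle y-y',v\rangle$, which gives (b). Taking $v=\up$ and $y'=y^*$ gives $h(y-y^*)\le\kappa\eps$.

Let $\Delta=y^*-y$. Since $h(\Delta)\le0$, \eqref{eq:convex} gives $\norm{\Delta}^2/(2\kappa)\le\langle\Delta,\up'-\up\rangle\le\alpha\norm{\Delta}$, so $\norm{\Delta}\le2\kappa\alpha$. The rest of (c) follows from
\[
\norm{z-y^*}^2=\varrho^2+2\varrho\langle v-\up,\Delta\rangle+2\varrho h(\Delta)+\norm{\Delta}^2 .\qedhere
\]
\end{proof}

\subsection{Crackle -- Counting Critical Simplices}

From here until the end of Section \ref{sec:global}, $\lambda\to\infty$. Call a nonempty tight $\sigma$ \emph{ordinary} if $\eps(\sigma)\le\eps_0$. To such a $\sigma$ attach
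\[
i=\max(1,\lceil\lambda\eps(\sigma)\rceil),\qquad \vartheta=\theta\sqrt\lambda\in[0,\tfrac\pi2\sqrt\lambda],
\]
and the number $\kappa$ given by Lemma \ref{lem:lens} with $\eps=i/\lambda$. Note that $\eta\le4i(1+\vartheta)^{-2}$. Let $m_k$ be the measure $\lambda^{k(d+1)/2}e^{-\lambda\eps(\sigma)}dz_1\cdots dz_k$ on tight $k$-sets in $H$.

\begin{lemma}\label{lem:shape}
Let $1\le k\le d$.
\begin{enumerate}
\item[(a)] The sets that are not ordinary have $m_k$-measure $O(e^{-c\lambda})$. On the ordinary sets, the image of $m_k$ under $(i,\vartheta)$ is at most $Ce^{-i/2}(1+\vartheta)^{d-2-2k}\,d\vartheta$.
\item[(b)] Let $\sigma$ be ordinary. Consider a Poisson process outside $B_1(y)$ with intensity at most $T\lambda^{(d+1)/2}e^{-\lambda(1+h(z-y))}$. The probability that it contains at least $l$ side points is at most
\[
\big(Ci^2(1+T)(1+\vartheta)^{-2}\big)^l .
\]
If $\kappa i\le1/4$, the mean number of side points $y-\varrho v$ with $\norm{v-\up}\ge D/\sqrt\lambda$ is at most $Ce^{-D^2/8}\,T\kappa i$, for every $D\ge0$.
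\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is clear, since $H$ is bounded. Now fix $i$, and let $\eps=i/\lambda$. By Lemma \ref{lem:lens}(a), the possible $z_1$ with angle in $d\theta$ occupy volume at most $C\eps\eta\,\theta^{d-2}d\theta$. Given $z_1$, Lemma \ref{lem:lens}(c) confines each further $z_j$ to a shell of thickness $O(\eps\eta)$ around $\partial B_1(y^*)$, and to within $O(\sqrt\eps)$ of $y^*-\up$. This region has volume at most $C\eps^{(d+1)/2}\eta$. Multiplying these volumes and the density $\lambda^{k(d+1)/2}e^{1-i}$, we get at most $Ci^Ce^{-i}\eta^k\vartheta^{d-2}d\vartheta$. This proves (a).

For (b), suppose that $\kappa i\le1/4$. By Lemma \ref{lem:lens}(b), a side point $z=y-\varrho v$ has $0<\varrho-1\le\kappa(\norm{v-\up}^2+2i/\lambda)$. Hence
\[
-\lambda\big(1+h(z-y)\big)=\lambda(\varrho h(v)-1)\le\lambda(\varrho-1)-\tfrac\lambda2\norm{v-\up}^2\le\tfrac12-\tfrac\lambda4\norm{v-\up}^2 .
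\]
In polar coordinates around $y$, the mean number in question is therefore at most
\[
CT\lambda^{(d+1)/2}\int_{\norm{v-\up}\ge D/\sqrt\lambda}\kappa\big(\norm{v-\up}^2+i/\lambda\big)e^{-\lambda\norm{v-\up}^2/4}\,dv\le Ce^{-D^2/8}\,T\kappa i .
\]
Take $D=0$ and use $\kappa\le Ci(1+\vartheta)^{-2}$ to obtain the bound on the probability. If $\kappa i>1/4$, that bound exceeds one.
\end{proof}

We now specify the law of $\cY$. Let
\[
M=(4\pi)^{(d-1)/2}\lambda^{-(d+1)/2}e^{2\lambda},\qquad p(y)=2^{-(d-1)/2}e^{-\lambda(1+h(y))}.
\]
Let $I$ be an interval of positive numbers containing $[1/\lambda,\lambda e^\lambda]$. For $t\in I$, let $\mu_t$ be a measure on $H$ whose density is at most $(1+o(1))\,te^{-\lambda h}/M$, and is equal to $(1+o(1))\,te^{-\lambda h}/M$ outside a strip $\{h>-o(1)\}$. The $o(1)$ terms are uniform. By Laplace's method,
\[
\mu_t(H)=(1+o(1))\,t,\qquad \mu_t(B_1(y))=(1+o(1))\,tp(y)\quad\text{for }y\in B_1(0),\ h(y)\le0 .
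\]
For a function $F$ of $\cY$, write
\[
\tot{F}=\int_I\E F(\cY)\,dt,\qquad \cY\text{ Poisson with intensity }\mu_t .
\]

Given a tight $\sigma$, put $T=tp(y_\sigma)$. The density of $\mu_t$ at $z$ is at most $CT\lambda^{(d+1)/2}e^{-\lambda(1+h(z-y))}$, and $dt=Ce^{\lambda(2-\ell_0)}dT$. By the Mecke formula, critical $k$-sets are therefore counted by $\tot{\cdot}$ with intensity at most
\begin{equation}\label{eq:mecke}
CT^ke^{-T/2}\,dT\,m_k(d\sigma).
\end{equation}
By Lemma \ref{lem:shape}, those that are not ordinary contribute $o(1)$. The ordinary ones with at least $l$ side points, $l\le2$, have intensity at most
\begin{equation}\label{eq:intensity}
Ce^{-i/4}e^{-T/4}(1+\vartheta)^{d-2-2(k+l)}\,dT\,d\vartheta .
\end{equation}
For $l=l_k$ the exponent is $2\delta_k-1$, so the total mass is $O(g_k)$, where $g_k=g_k(\lambda)$. If $\delta_k\ge0$ and $l=l_k+1$, the total mass is $o(g_k)$. The empty simplex is critical with probability at most $e^{-ct}$.

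\begin{lemma}\label{lem:crit}
Let $\cY'$ be $\cY$ without its highest point, with $\emptyset'=\emptyset$. Then
\[
\tot{\crit(\cY)}=O(g_1),\qquad \tot{\crit(\cY')}=O(1).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:intensity} with $l=0$. For the second, let $\sigma$ be tight and nonempty, and put $s=2+h(z_1)$. Then $s\ge2-2\cos\theta\ge c\theta^2$. By Lemma \ref{lem:two}, $s=1+h(y)+\ell_1\ge2(1+h(y))$, and so
\begin{equation}\label{eq:t}
t\le CTe^{\lambda s/2}.
\end{equation}
The section of $H$ at height $s'-2$ has area at most $C(s')^{(d-1)/2}$. Hence
\begin{equation}\label{eq:above}
\mu_t\{h>h(z_1)\}\le Cte^{-3\lambda s/4}\le CTe^{-c\vartheta^2}.
\end{equation}
If $\sigma$ is critical for $\cY'$, then $\cY$ has a further point higher than $z_1$. Including this point in the Mecke formula multiplies \eqref{eq:mecke} by \eqref{eq:above}, and the resulting integral is bounded. The empty simplex contributes at most $C\int(1+t)e^{-ct}dt$.
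\end{proof}

\subsection{Crackle -- The Law of a Link}\label{sec:law}

\begin{proposition}\label{prop:link}
Let $N=N(\cY)$. For $0\le k\le d-1$ and $j\ge1$,
\[
\frac{\tot{\ind\{\tb_{k-1}(N)=j\}}}{g_k}\to\pi_k(j),\qquad
\frac{\tot{\tb_{k-1}(N)}}{g_k}\to b_k,\qquad
\frac{\tot{\ind\{N\text{ is not contractible}\}}}{g_1}\to a_* .
\]
The constants $a_k,b_k,a_*$ are finite and positive. If $d\ge3$, then
\[
\tot{\ind\{N\text{ is not contractible and }N\not\simeq S^0\}}=o(g_1).
\]
\end{proposition}

\begin{proof}[Proof when $\delta_k<0$]
Fix $t$, and write the points of $H$ as
\[
z=\big(2\zeta/\sqrt\lambda,\ -2+(\norm{\zeta}^2+\omega)/\lambda\big),\qquad\zeta\in\R^{d-1}.
\]
In these coordinates $\mu_t$ converges in total variation to $t\pi^{-(d-1)/2}e^{-\norm{\zeta}^2-\omega}\,d\zeta\,d\omega$ on $\{\omega>0\}$.

Write the points of $B_1(0)$ as $(x/\sqrt\lambda,-1+s/\lambda)$. For fixed $(\zeta,\omega)$, the set $A_{\{z\}}$ stays bounded in the coordinates $(x,s)$, and its two defining inequalities converge to
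\[
\norm{x}^2/2\le s\le\norm{\zeta}^2+\omega-\norm{x-2\zeta}^2/2 .
\]
Several limit sets of this form have a common point exactly when they have one with $s=\norm{x}^2/2$. This happens exactly when the balls $\{\norm{x-\zeta}^2\le\omega\}$ intersect. For almost every configuration, each such intersection is either empty or has interior points. So $N$ converges in law to the nerve of $Z_m$, with $m$ Poisson of mean $t$. The means of the Betti numbers converge as well, since they are bounded by $2^{|\cY|}$.

Next we show that large values of $t$ contribute little, uniformly in $\lambda$. For $k=0$ this is clear. For $k\ge1$, use Lemma \ref{lem:morse} and \eqref{eq:intensity}, which is now integrable over all $\vartheta\ge0$. For an ordinary $\sigma$ we have $\lambda(2+h(z_1))\le\lambda(\theta^2+2w^2)\le\vartheta^2+Ci$. So, by \eqref{eq:t}, $t$ can be large only if one of $T,\vartheta,i$ is large.

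We may therefore integrate the limit over $t$, and $\int_0^\infty e^{-t}t^m/m!\,dt=1$ gives the stated constants. They are finite by the same bound. They are positive because $k+1$ balls in $\R^{d-1}$ can, stably, have the boundary of a $k$-simplex as their nerve. When $d=2$, \eqref{eq:intensity} is integrable for all $k\ge1$ with $l=0$, so the argument applies to non-contractibility too.
\end{proof}

\begin{proof}[Proof when $\delta_k\ge0$]
Now $g_k\to\infty$. Put $q=q_k$.

\emph{Step 1: reduction to one event.} Let $z_1$ be the highest point of $\cY$, and let $K$ be its link in $N$. Let $G$ be the event that $K$ has exactly $q$ vertices and, if $q>0$, is the boundary of a simplex. A critical simplex of $\cY$ that does not contain $z_1$ is critical for $\cY'$. If $\crit(\cY')=0$, then $N$ is homotopy equivalent to the suspension of $K$.

If $K$ has at most $q$ vertices, then $\tb_{k-2}(K)=\ind_G$. If it has more, every critical $k$-set containing $z_1$ has more than $l_k$ side points. By Lemma \ref{lem:morse} and the Mayer--Vietoris sequence,
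\[
|\tb_{k-1}(N)-\ind_G|\le2\crit(\cY')+\#\{\text{critical $k$-sets with more than $l_k$ side points}\}.
\]
By Lemma \ref{lem:crit} and \eqref{eq:intensity}, the right side contributes $o(g_k)$ to $\tot{\cdot}$.

Suppose that $k=1$ and $\crit(\cY')=0$. On $G$ we have $N\simeq S^0$. Off $G$, the complex $N$ is contractible unless there is a critical $1$-set with a side point or a critical set with at least two points, and these contribute $o(g_1)$. It remains only to prove that $\tot{\ind_G}\sim\pi_k(1)g_k$.

\emph{Step 2: coordinates.} Suppose that $w<\sin\theta$, and put
\[
\kappa^*=w/\sin\theta,\qquad\tau=\lambda w\sin\theta,\qquad T^*=tp(y^*).
\]
Then $y^*$ lies on the rim of the lens, and $h(y^*)=h(z_1)/2-\tau/\lambda$. The set $\{z_1\}$ is tight with excess $2\tau/\lambda$, and \eqref{eq:convex} holds at $y^*$ with $\up'=\up$ and $\kappa=\kappa^*$. Write each vertex of $K$ as
\[
z=y^*-(1+\kappa^*\chi/\lambda)\,v,
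\]
where $v$ is a unit vector with horizontal part $\zeta/\sqrt\lambda$. Let $G_D$ be the event that $G$ holds, that $w<\sin\theta$, $\vartheta\ge\log\lambda$ and $\theta\le\pi/2-1/D$, that every $v$ points upwards, and that $T^*$, $\tau$ and all the $\norm{\zeta}$ and $|\chi|$ are at most $D$. We claim that
\begin{equation}\label{eq:tight}
\lim_{D\to\infty}\limsup_{\lambda\to\infty}\tot{\ind_{G\setminus G_D}}\big/g_k=0 .
\end{equation}
By Lemma \ref{lem:crit} we may assume that $\crit(\cY')=0$. On $G$ we then have $N\simeq S^{k-1}$. So there is a critical $k$-set $\sigma\ni z_1$, and the remaining $l_k$ vertices of $K$ are its side points. In particular $\tot{\ind_G}=O(g_k)$.

By \eqref{eq:intensity} and Lemma \ref{lem:shape}(b), at the cost of an arbitrarily small multiple of $g_k$ we may assume the following: $\sigma$ is ordinary, $\vartheta\ge\log\lambda$, $\theta$ is bounded away from $\pi/2$, $i$ and $T$ are bounded, and the side point $y_\sigma-\varrho v$, if there is one, has $\norm{v-\up}=O(\lambda^{-1/2})$. Lemma \ref{lem:lens}(a) then gives $\tau=O(1)$ and $\kappa^*\sim\kappa\to0$. Parts (b) and (c) give $T^*\sim T$, and show that all the $\zeta$ and $\chi$ are bounded. This proves \eqref{eq:tight}.

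\emph{Step 3: the limiting nerve.} Fix $\tau>0$ and the pairs $(\zeta,\chi)$, and let $\theta$ vary with $\lambda$ subject to $\vartheta\ge\log\lambda$. Then $\kappa^*=\tau/(\lambda\sin^2\theta)\to0$. Take the first axis along the horizontal part of $\bn$, and write points near $y^*$ as $y^*+\kappa^*(x/\sqrt\lambda,s/\lambda)$, $x\in\R^{d-1}$.

On the lens, \eqref{eq:convex} gives $s\ge\norm{x}^2/2$. The vectors $-y^*$ and $z_1-y^*$ have horizontal parts $\pm(1+o(1))\sin\theta$ along the first axis, and nonnegative inner products with $y'-y^*$ for $y'$ in the lens. Hence $|x_1|\le Cs/\vartheta$.

Conversely, let $x_1=0$ and $s>\norm{x}^2/2$, and let $\xi$ be the unit vector from $y^*$ towards $z_1/2$. The point
\[
y^*+\frac{\kappa^*}{\sqrt\lambda}(x,0)+\frac{\kappa^*s}{\lambda\sin\theta}\,\xi
\]
has coordinates tending to $(x,s)$. It lies in the disc spanned by the rim as soon as $\norm{x}^2-2s+s^2/(\lambda\sin^2\theta)\le0$. So the lens converges to $\{x_1=0,\ s\ge\norm{x}^2/2\}$.

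Expanding the squared distance to $z$ shows that the inequality defining $B_1(z)$ converges to $s+\langle x,\zeta\rangle+\chi\le0$. It also shows that $s\,h(v)\le\norm{x}\norm{\zeta}+2|\chi|$ on $B_1(z)$, so the intersection of $B_1(z)$ with the lens stays bounded. Let $\zeta'\in\R^{d-2}$ be $\zeta$ without its first coordinate. It follows that, for almost all $(\zeta,\chi)$ and all large $\lambda$, $K$ is the nerve of the balls in $\R^{d-2}$ with centres $-\zeta'$ and squared radii $\norm{\zeta'}^2-2\chi$.

\emph{Step 4: integration.} Apply the Mecke formula to $z_1$ and the $q$ vertices of $K$. In the range that defines $G_D$ these vertices are lower than $z_1$. The other points must avoid the set of points that are higher than $z_1$ or whose balls meet the lens. This set has measure $T^*+o(1)$, by \eqref{eq:above} and Lemma \ref{lem:shape}(b).

Let $\varphi$ be the standard normal density on $\R^{d-1}$. For each vertex of $K$,
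\[
\mu_t(dz)=(1+o(1))\,T^*\kappa^*\varphi(\zeta)\,d\zeta\,d\chi .
\]
For $z_1$ we use $p(y^*)^{-2}=2^{d-1}e^{2\lambda+\lambda h(z_1)-2\tau}$ and $dz_1=(1+o(1))\,2^dw\,dw\,d\bn$. Integrating out the horizontal direction of $\bn$, we get
\[
dt\,\mu_t(dz_1)=(1+o(1))\,\frac{2^{d+1}}{\Gamma(\frac{d-1}2)}\,\lambda^{(d-3)/2}\sin^{d-4}\theta\ \tau e^{-2\tau}\,T^*\,dT^*\,d\tau\,d\theta .
\]
Step 3 holds along every admissible sequence of angles. So, by bounded convergence, the integral over the variables other than $\theta$ converges uniformly in $\theta$, once the factor $\lambda^{\delta_k}\sin^{2\delta_k-1}\theta$ has been taken out. As $D\to\infty$, the $q$ vertices contribute $(T^*\kappa^*/2)^qJ_q/q!$. Together with \eqref{eq:tight}, this gives
\[
\tot{\ind_G}\sim\frac{2^{d+1}J_q}{2^q\,\Gamma(\frac{d-1}2)}\int_0^\infty\frac{T^{q+1}e^{-T}}{q!}\,dT\int_0^\infty\tau^{q+1}e^{-2\tau}d\tau\int_{\log\lambda/\sqrt\lambda}^{\pi/2}\lambda^{\delta_k}\sin^{2\delta_k-1}\theta\,d\theta .
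\]
The three integrals are $q+1$, $(q+1)!/2^{q+2}$ and $(1+o(1))I_kg_k$, which yields \eqref{eq:pi}. The constant $J_q$ is finite because $\tot{\ind_G}=O(g_k)$, and positive because $q\le d-1$. Taking $q=0$ gives the values of $a_*$ for $d\ge3$.
\end{proof}

\subsection{Crackle -- From Links to the Complex}\label{sec:global}

Assume \eqref{eq:rho}, $\lambda\to\infty$ and $\lambda=o(L)$. Let $\gamma=1/(20d)$ and $S=L+1-\gamma$. Call a point \emph{low} if its norm is at most $S$, and \emph{high} otherwise. Let $\cS=\{S<\norm{x}\le L+4\}$.

For $x\in\cS$, \eqref{eq:rho} shows that the intensity of $\cY_x$ is a measure $\mu_t$ of the kind considered above, with $t=M\rho(x)$. The map $x\mapsto t$ sends $\rho(x)dx$ to $(1+o(1))\,s_{d-1}L^{d-1}(\lambda M)^{-1}dt=(1+o(1))\Lambda\,dt$. So, for $F\ge0$ invariant under rotations about $\up$, and with the sum taken over sample points,
\begin{equation}\label{eq:sum}
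\E\sum_{x\in\cS}F(\cY_x)=(1+o(1))\,\Lambda\tot{F}.
\end{equation}
A link depends only on points of smaller norm, and $\rho\le Ce^{-(1-\gamma)\lambda}$ at high points. By Lemma \ref{lem:crit}, therefore,
\begin{equation}\label{eq:pairs}
\E\#\{(x',x):x'\in\cS\text{ is a defect},\ \norm{x}>\norm{x'},\ \norm{x-x'}\le4\}\le Cg_1\Lambda e^{-(1-\gamma)\lambda}.
\end{equation}

Fix a fine grid, and let $\Omega$ be the event that each of its cubes inside $B_{L/2}(0)$ contains a sample point. Since $\rho(L/2)\ge e^{c\lambda L}$,
\begin{equation}\label{eq:omega}
\Prob(\Omega^c)\le CL^d\exp(-ce^{c\lambda L}).
\end{equation}
On $\Omega$ the balls with centres in $B_{L/2}(0)$ cover it, so their union is contractible by Lemma \ref{lem:star}.

Call a sample point $x\in\cS$ \emph{tame} if the following hold.
\begin{enumerate}
\item[(T1)] The set $D_x=B_S(0)\cap B_5(x)$ is covered by the open unit balls around low points, and $B_2(x)$ contains at most $e^{2\gamma\lambda}$ points of norm at least $L-\gamma$.
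\item[(T2)] There is at most one other high point in $B_4(x)$. If there is one and its norm is smaller than that of $x$, it is not a defect.
\end{enumerate}
Let $\cE$ be the sum of $\crit(\cY_x)$ over all sample points with $\norm{x}>L/2$ other than the tame ones.

\begin{lemma}\label{lem:global}
We have $\E\cE=o(\Lambda)$. On $\Omega$,
\[
\Big|\tb_k(U)-\sum_{x\in\cS}\tb_{k-1}(N_x)\Big|\le\cE .
\]
If moreover $\cE=0$, then $U$ is obtained from a point, up to homotopy, by wedging on the suspensions of the links of the defects in $\cS$.
\end{lemma}

\begin{proof}
Let $x$ be tame, and let $W$ be the union of $D_x$ and the balls around the low points of $B_4(x)$. Then $W\subset U_{<x}$, and $W$ is contractible by Lemma \ref{lem:star}. If $B_2(x)$ contains a high point $x'$ of smaller norm, then (T2) shows that $W\cap B_1(x')=U_{<x'}\cap B_1(x')$ and that this set is contractible. So $W\cup B_1(x')$ is contractible too. In either case $B_1(x)\cap U_{<x}$ lies in a contractible subset of $U_{<x}$. The two deterministic claims now follow by adding the balls outside $B_{L/2}(0)$ one at a time and using Lemma \ref{lem:morse}.

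It remains to estimate $\E\cE$. Recall that $\crit(\cY_x)\le(1+|\cY_x|)^d$.

\emph{Points with $\norm{x}>L+4$.} Here $\E\crit(\cY_x)\le C$. By \eqref{eq:rho}, these points contribute $O(L^{d-1}e^{-4\lambda})$.

\emph{Low points.} Let $\norm{x}=S-u>L/2$. In the original coordinates, the lowest point $y$ of a tight simplex of $\cY_x$ has norm at most $\norm{x}+1/\norm{x}$. So $B_1(y)$ contains a ball of radius $\gamma/4$ inside $B_{L-u-\gamma/4}(0)$. If the simplex is critical, this ball is empty. By the Mecke formula and \eqref{eq:rho}, the low points contribute at most
\[
CL^{d-1}\int_0^\infty e^{C\lambda(u+2)}\exp\big(-ce^{c\lambda(u+\gamma/4)}\big)\,du=O(L^{d-1}e^{-3\lambda}).
\]

\emph{Points of $\cS$ that violate (T1).} There is a bounded family of balls of radius $\gamma/4$ inside $B_{L-\gamma/4}(0)$ such that $D_x$ is covered whenever each of them contains a sample point. Each of them has mass at least $ce^{c\lambda}$. The number of points counted in (T1) is Poisson with mean at most $Ce^{\gamma\lambda}$. So (T1) fails with probability at most $C\exp(-ce^{c\lambda})$. Since $\E\crit(\cY_x)^2\le e^{C\lambda}$, the Cauchy--Schwarz inequality bounds the contribution by $O(L^{d-1}e^{-3\lambda})$.

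\emph{Points of $\cS$ that satisfy (T1) but not (T2).} The lowest point of a critical simplex is not in the interior of any earlier ball, so by (T1) its norm exceeds $S$. The vertices of the simplex then have norm greater than $L-\gamma$, and so $\crit(\cY_x)\le Ce^{2d\gamma\lambda}$. The mean number of points that violate (T2) is at most $CL^{d-1}e^{-3(1-\gamma)\lambda}$ plus the quantity in \eqref{eq:pairs}. Since $(2d+3)\gamma<1/4$, the contribution is $O(L^{d-1}e^{-5\lambda/2})$.

All four bounds are $o(\Lambda)$.
\end{proof}

\subsection{Crackle -- Regular Distributions}\label{sec:mainproofs}

We first explain how to pass to a sample of fixed size. The total variation distance between the $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ laws is at most $p$ \cite[Chapter 1]{BHJ}. Since $\Prob(\norm{X}>R_n/4)\to0$ for $X$ with density $f$, the two models can be coupled so that, with probability tending to one, they agree outside $B_{L/4}(0)$. The bound \eqref{eq:omega} holds in both models, and on $\Omega$ the set $U$ is determined by the points outside $B_{L/4}(0)$. So, when $\lambda\to\infty$, it is enough to treat the Poisson model.

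\begin{proof}[Proof of Theorem \ref{thm:betti}]
Let $W_j$ be the number of sample points $x\in\cS$ with $\tb_{k-1}(N_x)=j$. By \eqref{eq:sum} and Proposition \ref{prop:link},
\begin{equation}\label{eq:W}
\E W_j=(\pi_k(j)+o(1))\,g_k\Lambda,\qquad \E\sum_jjW_j\sim b_kg_k\Lambda .
\end{equation}
In particular, the terms with $j>J$ have total mean $\big(\sum_{j>J}j\pi_k(j)+o(1)\big)g_k\Lambda$.

Express a joint factorial moment of the $W_j$ by the Mecke formula, and group the integration points into clusters by joining points at distance at most $4$. The links in different clusters are independent. The point of smallest norm in a cluster is a defect whose link is not affected by the other points. So, as in \eqref{eq:pairs}, a cluster with two or more points contributes a factor $O(g_1\Lambda e^{-\lambda/2})=o(\Lambda)$. The same bound applies to the corresponding part of the product of the means.

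If $g_k\Lambda$ converges, then $\Lambda=O(1)$, and the joint factorial moments converge to those of independent Poisson variables. Also $\cE=0$ with probability tending to one, so part 1 follows from Lemma \ref{lem:global}. In general the same computation gives $\operatorname{Var}W_j\le\E W_j+o(\Lambda)$, and part 2 follows from Chebyshev's inequality and Lemma \ref{lem:global}. Part 3 follows from the last claims of Proposition \ref{prop:link} and Lemma \ref{lem:global}.

For part 4, the $W_j$ are independent of $\Omega$. So \eqref{eq:W} and Lemma \ref{lem:global} give $\E[\tb_k(U)\ind_\Omega]\sim b_kg_k\Lambda$. As $\tb_k(U)$ is at most the $d$-th power of the number of points, $\E[\tb_k(U)\ind_{\Omega^c}]\le Cn^d\,\Prob(\Omega^c)^{1/2}$. By \eqref{eq:omega}, this is $o(\Lambda)$ when $L\ge\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to subsequences, we may assume that $\Lambda_{k,n}$ and $\Lambda_{1,n}$ converge in $[0,\infty]$ and that one of the following three cases holds.

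\emph{Case 1: $\lambda$ is bounded.} Since $\lambda L>d$, we have $\Lambda_{k,n}\to\infty$. Choose $cL^{d-1}$ disjoint balls of radius $10$ with centres on $\partial B_L(0)$. On them $\rho\asymp1$. Each of them, independently and with probability at least $c$, contains exactly $k+2$ points, lying close to the vertices of a concentric regular simplex of circumradius slightly above one. The unit balls around these points form a part of $U$ that is disjoint from the rest and homotopy equivalent to $S^k$. Hence $\tb_k(U)>0$ with probability tending to one. Only points outside $B_{L/4}(0)$ are involved, so this holds in both models.

\emph{Case 2: $\lambda\ge\sqrt L$.} Here $\Lambda_{k,n}\to0$. By \eqref{eq:rho}, the mean number of points outside $B_{L+1/2}(0)$ is at most $CL^{d-1}e^{-c\lambda}\to0$. Except with probability $CL^d\exp(-ce^{c\lambda})$, every cube of a fine grid inside $B_{L-1/4}(0)$ contains a point, and then $B_{L+1/2}(0)$ is covered. By Lemma \ref{lem:star}, $U$ is contractible with probability tending to one.

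\emph{Case 3: $\lambda\to\infty$ and $\lambda\le\sqrt L$.} The formula for $\tb_k$ follows from Theorem \ref{thm:betti}. So does the formula for contractibility if $d\ge3$ or $\Lambda_{1,n}\to\infty$. Suppose that $d=2$ and $\Lambda_{1,n}$ has a finite limit. The moment computation above shows that the number of defects in $\cS$ is asymptotically Poisson with mean $a_*\Lambda_{1,n}$. The link of a defect has the homotopy type of a planar polyhedron that is not contractible, so it has nonzero reduced homology. By Lemma \ref{lem:global}, with probability tending to one $U$ is contractible exactly when $\cS$ contains no defect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Here $\lambda$ is bounded, and $\rho\asymp1$ on the annulus $L-10\le\norm{x}\le L+10+1/\lambda$. This annulus contains $cL^{d-1}/\lambda$ disjoint balls of radius $10$. The construction in Case 1 gives the lower bound.

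For the upper bound, the balls with centres in $B_1(0)$ all contain the origin, so their union is contractible or empty. Let $\norm{x}>1$. The lowest point $y$ of a tight simplex of $\cY_x$ has norm less than $\norm{x}+1/2$, so $B_1(y)\cap B_{\norm{x}}(0)$ contains a ball of radius $1/4$. As $\psi$ is Lipschitz, $\rho\asymp\rho(x)$ on $B_2(x)$. The Mecke formula gives
\[
\E\tb_k(U)\le C\int\rho(1+\rho)^de^{-c\rho}\,dx\le C\int\min(\rho,1/\rho)\,dx\le CL^{d-1}/\lambda,
\]
where the last step uses \eqref{eq:rho}.
\end{proof}

\subsection{Crackle -- Log-Concave Distributions}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
By scaling we may take $r=1$, so that $\rho=nf$. We use the following elementary fact. The expression $s^{d-1}\lambda^{(d-1)/2}g_k(\lambda)e^{-2\lambda}$ is decreasing in large $\lambda$, and when $2\lambda=\Theta_k(s)+A$ it is of order $e^{-A}$ for all $s\ge s_0(A)$.

\emph{Sufficiency.} Fix $A$, and take $s_0$ so large that $2\psi'(s)\ge\Theta_k(s)+A$ for $s\ge s_0$. With probability tending to one, $B_{s_0+3}(0)$ is covered by balls with centres in it. By Lemmas \ref{lem:star} and \ref{lem:morse}, $\tb_k(U)$ is then at most the number $Q$ of pairs $(x,\sigma)$ in which $\norm{x}>s_0+3$ and $\sigma$ is a critical $k$-set of $\cY_x$ with at least $l_k$ side points. We bound $\E Q$ in the Poisson model.

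For $s\ge s_0$ define $\lambda=\lambda(s)$ by $\psi(s+1/\lambda)-\psi(s)=1$, and put $T(s)=\rho(s)\lambda^{-(d+1)/2}$. By convexity, $\lambda(s)$ is nondecreasing, $\lambda(s)\ge\psi'(s)$, and
\[
\rho(s+u)\le\rho(s)e^{1-\lambda u}\qquad\text{for all }u\ge-s .
\]
Take $x$ on the positive vertical axis and a tight $\sigma$ with lowest point $y$, and let $s=\norm{x+y}-1$. For every $z$,
\[
\norm{x+z}\ge\norm{x}+h(z)\ge s+1+h(z-y)-1/s ,
\]
and therefore
\[
\rho(x+z)\le e^{1+\lambda/s}\,T(s)\,\lambda^{(d+1)/2}e^{-\lambda(1+h(z-y))}.
\]
If $\sigma$ is critical, then $B_1(x+y)\cap B_{s+1/\lambda}(0)$ is empty. This set has volume at least $c\lambda^{-(d+1)/2}$, and hence mass at least $cT(s)$.

In the Mecke formula, change variables from $\norm{x}$ to $s$ for fixed $\sigma$; the Jacobian is bounded. Then integrate over $\sigma$ for fixed $s$, using Lemma \ref{lem:shape} with $\lambda=\lambda(s)$. (For $k=0$ there is nothing to integrate.) This gives
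\[
\E Q\le C\int_{s_0}^\infty\Big[s^{d-1}\lambda^{(d+1)/2}g_k(\lambda)e^{-2\lambda+C\lambda/s}\Big]\,T(s)e^{-cT(s)}\,ds .
\]
The bracket is decreasing in $\lambda$, and so is the bracket divided by $\lambda$. Since $2\lambda(s)\ge2\psi'(s)\ge\Theta_k(s)+A$, the bracket is at most $Ce^{-A}\psi'(s)$.

Now $-\log T(s)$ increases at least as fast as $\psi(s)$. So each set $\{s:j\le\log T(s)<j+1\}$ has $d\psi$-measure at most one, and $\int\psi'\,Te^{-cT}ds\le C$. Thus $\E Q\le Ce^{-A}$, uniformly in $n$. As $Q$ depends only on the points outside $B_{s_0}(0)$, passing to a sample of fixed size costs at most $\Prob(\norm{X}>s_0)$. Letting $A$ and $s_0$ tend to infinity proves that $\Prob(\tb_k(U)=0)\to1$. Counting all critical simplices instead gives the same bound with $g_1$ in place of $g_k$, and proves the claim about contractibility.

\emph{Necessity.} Suppose that $2\psi'(t)\le\Theta_k(t)+A$ for some $A$ and arbitrarily large $t$. Given such a $t$, replace it by $t/6$ for as long as $\psi'(t/6)<\psi'(t)/2$. This preserves the inequality. The process stops after $O(\log\log t)$ steps, since $\psi'$ is eventually bounded away from zero. So there are arbitrarily large $t$ that satisfy the inequality and have $\psi'\asymp\psi'(t)$ on $[t/6,t]$.

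By the pigeonhole principle, $[t/2,t]$ contains an interval of length $50$ on which $\psi'$ varies by $O(\psi'(t)/t)$. Since $R_{n+1}-R_n\to0$, we can choose $n$ so that $L=R_n$ is within one of its midpoint. Along the resulting subsequence the first line of \eqref{eq:rho} holds, and the second follows from $\psi'\ge\lambda$ on $[L,\infty)$. Also $\lambda L\to\infty$, $\lambda=O(\log L)$ and $\Lambda_{k,n}\ge c$.

The proof of Theorem \ref{thm:main} used regularity only through \eqref{eq:rho} and $\lambda L>d$. Hence, along this subsequence, $\Prob(\tb_k(U)=0)\le e^{-ca_k}+o(1)$. The case $k=1$ shows that the condition is also necessary for contractibility.
\end{proof}

\end{document}
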